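\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts,cite}
\def\F{{\mathbb{F}}}
\def\Fb{{\overline{\mathbb{F}}_2}}
\def\GRS{{\mathcal{GRS}}}
\def\ba{{\bf a}}
\def\bv{{\bf v}}
\def\bi{{\bf 1}}
\def\Tr{{\rm Tr}}
\def\wt{{\rm wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{MDS Self-Dual Codes of All Admissible Lengths up to $(1-o(1))q$ in Fixed Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic two, a $q$-ary Euclidean self-dual MDS code exists for every even length $n\le q$. In odd characteristic the length must be admissible: it must be even, and divisible by $4$ if $q\equiv3\bmod 4$. Existence is known for all admissible lengths up to order $\sqrt q$ and for many special families, the largest of which require $q$ to be a square. We prove that the characteristic two result holds asymptotically in every fixed odd characteristic $p$. Namely, for $q=p^m$ with $m$ of either parity, every admissible $n\le q-c_p\,q\log\log q/\log q$ is the length of a self-dual extended generalized Reed-Solomon code, where $c_p$ depends only on $p$. Such codes have length at most $q+1$, so the range is optimal up to the lower order term. The construction is deterministic and takes time polynomial in $q$.
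\end{abstract}

\begin{IEEEkeywords}
Self-dual codes, MDS codes, Generalized Reed-Solomon codes, Paley graphs, Character sums.
\end{IEEEkeywords}

\section{Introduction}
A linear code is MDS if it meets the Singleton bound, and self-dual if it equals its dual under the Euclidean inner product. A code with both properties has parameters $[n,n/2,n/2+1]$. The basic question about these codes is therefore which lengths $n$ occur over a given field $\F_q$.

For odd $q$ there are two general restrictions. First, a self-dual code of length $n$ exists only if $n$ is even and $(-1)^{n/2}$ is a square in $\F_q$ \cite{P68}. We call such a positive integer $n$ {\it admissible}. Thus the admissible lengths are the multiples of $2$ if $q\equiv1\bmod4$, and the multiples of $4$ if $q\equiv3\bmod4$. Second, generalized Reed-Solomon (GRS) codes and extended GRS codes have length at most $q+1$, and the MDS conjecture predicts the same bound for all MDS self-dual codes. In this paper we show that, once the characteristic is fixed, no further restriction arises below $(1-o(1))q$.

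\subsection{Known results}
Grassl and Gulliver \cite{GG08} settled the case of even $q$. For odd $q$, Jin and Xing \cite{JX17} gave a criterion for a GRS code to be self-dual in terms of the quadratic character. Yan \cite{Y19} gave the analogue for extended GRS codes, and Zhang and Feng \cite{ZF20} showed that both criteria are also necessary.

Most later constructions verify these criteria on unions of cosets of additive or multiplicative subgroups. They work best when $q$ is a square, since every element of $\F_{\sqrt q}$ is then a square in $\F_q$. In that case Wan, Li and Zhu \cite{WLZ22} report that more than $57\%$ of the possible lengths are covered, and Meng, Fang, Fu, Zhou and Gu \cite{M25} report more than $85\%$. For general odd $q$, Li and Zhou \cite{LZ25} related the problem to parity conditions in Paley graphs and tournaments and treated $n=o(q^{1/4})$. Sikora \cite{S26} obtained every admissible $n\le\sqrt q/4$. Table I lists the results closest to ours.

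\begin{table}[h]
\caption{Some lengths $n$ for which $q$-ary MDS self-dual codes exist}
\begin{center}
\begin{tabular}{||c|c|c||}\hline
$q$ & $n$ & Reference\\ \hline
even & all even $n\le q$ & \cite{GG08}\\ \hline
odd & $n=q+1$ & \cite{GG08}\\ \hline
$q\equiv1\bmod4$ & all even $n$ with $4^nn^2\le q$ & \cite{JX17}\\ \hline
odd square & all even $n\le\sqrt q$ & \cite{JX17}\\ \hline
odd square & families reported to cover over $85\%$ of the lengths & \cite{M25}\\ \hline
odd & all admissible $n\le\sqrt q/4$ & \cite{S26}\\ \hline
$p^m$, $p$ odd and fixed & all admissible $n\le(1-o(1))q$ & Theorem \ref{thm:main}\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Our results}
All logarithms are natural.

\begin{thm}[Main Theorem]\label{thm:main}
Let $p$ be an odd prime and let $q=p^m$ with $m\ge2$. For every admissible $n$ with
\[
n\le\left(1-2^{39}p^{10}\,\frac{\log m}{m}\right)q,
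\]
there exists a $q$-ary $[n,n/2,n/2+1]$-MDS self-dual code. It can be chosen to be an extended GRS code.
\end{thm}

\begin{rmk}{\rm
For fixed $p$, and more generally for $p\le m^{1/11}$, the factor in front of $q$ tends to $1$ as $m\to\infty$. The theorem then gives an unbroken range containing a proportion $1-o(1)$ of the admissible lengths up to $q+1$. It applies to both classes of $q$ modulo $4$ and needs no intermediate subfield; for instance, $m$ may be prime. A loss of at least $\sqrt q$ at the top of the range is unavoidable for GRS codes (see Remark \ref{rmk:end}). We have not optimized the constants. The theorem is asymptotic in nature, and it says nothing about prime fields.
}\end{rmk}

\subsection*{Our techniques}
As in \cite{LZ25}, we read the self-duality criterion as a parity condition on the adjacency operator of the Paley graph or tournament. Short self-dual GRS codes have been lengthened before by replacing each evaluation point with a full coset of an additive subgroup (see for example \cite{XFL19}). The size of the resulting set is divisible by the order of that subgroup. We remove this divisibility in two steps.

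The first step is a more flexible lifting. Over the algebraic closure of $\F_2$, the eigenvalues of the Paley operator are given by the quadratic character. This is the classical fact behind generalized quadratic residue codes \cite{LM78}, and it has an analogue on subspaces of $\F_q$. We use Weil's bound to prescribe some of the eigenvalues. This splits a subspace of $\F_q$ into copies of a small field $\F_r$, on which we may place different evaluation sets of self-dual codes over $\F_r$. The choice of set can be governed by any Boolean function of the form $\sum_i g_i(z_i,z_{i+1})$.

The second step shows that the total weight of $O(\log m)$ functions of this form takes every value in a long interval. This gives exact control of the length.

\subsection*{Organization of the paper}
Section II contains the self-duality criterion, the character sum estimate, the eigenvalue computation and the result on weights. In Section III we prove the lifting theorem and deduce Theorem \ref{thm:main}.

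\section{Preliminaries}
Throughout, $q=p^m$ is odd, subspaces are $\F_p$-subspaces, and $\Tr$ denotes the trace from the field under consideration to $\F_p$. Let $\ba=(a_1,\dots,a_{n-1})$ consist of distinct elements of $\F_q$, and let $\bv=(v_1,\dots,v_{n-1})$ consist of nonzero elements. For $1\le k\le n-1$, the extended GRS code
\[
\GRS_k(\ba,\bv,\infty)=\{(v_1f(a_1),\dots,v_{n-1}f(a_{n-1}),f_{k-1}):\ f\in\F_q[X],\ \deg f\le k-1\}
\]
is an $[n,k,n-k+1]$-MDS code. Here $f_{k-1}$ is the coefficient of $X^{k-1}$ in $f$.

Define $\ell_q:\F_q\to\F_2$ by $\ell_q(a)=1$ if $a$ is a non-square and $\ell_q(a)=0$ otherwise. Thus $\ell_q(0)=0$, and $\ell_q(ab)=\ell_q(a)+\ell_q(b)$ for nonzero $a,b$. We call a set $S\subseteq\F_q$ {\it good} if $|S|$ is odd and
\begin{equation}\label{eq:good}
\sum_{b\in S}\ell_q(a-b)=\ell_q(-1)\qquad\mbox{for all }a\in S.
\end{equation}
The whole field is good, because the number $(q-1)/2$ of non-squares is congruent to $\ell_q(-1)$ modulo $2$. The next lemma is Yan's criterion \cite{Y19}.

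\begin{lem}\label{lem:crit}
If $\F_q$ has a good subset of size $n-1$, then there is a $q$-ary self-dual extended GRS code of length $n$.
\end{lem}
\begin{IEEEproof}
Let the set be $\{a_1,\dots,a_{n-1}\}$. Put $k=n/2$ and $u_i=\prod_{j\ne i}(a_i-a_j)^{-1}$. By \eqref{eq:good}, we have $-u_i=v_i^2$ for some $v_i\in\F_q^*$. If $f$ and $g$ have degree at most $k-1$, then $\deg(fg)\le n-2$. Comparing coefficients of $X^{n-2}$ in the Lagrange interpolation formula for $fg$ gives $\sum_iu_if(a_i)g(a_i)=f_{k-1}g_{k-1}$. Hence any two words of $\GRS_k(\ba,\bv,\infty)$ are orthogonal. As $k=n/2$, the code is self-dual.
\end{IEEEproof}

Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. We use Weil's bound in the following form (see \cite{W48} and \cite[Chapter II]{S76}). If $f\in\F_q[X]$ is a product of $j\ge1$ distinct monic linear factors and $\psi$ is an additive character of $\F_q$, then
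\begin{equation}\label{eq:weil}
\Big|\sum_{x\in\F_q}\chi(f(x))\psi(x)\Big|\le j\sqrt q.
\end{equation}
If $\psi$ is trivial, then $j$ may be replaced by $j-1$.

\begin{lem}\label{lem:weil}
Let $c_1,\dots,c_t\in\F_q$ be distinct, let $\epsilon_1,\dots,\epsilon_t\in\F_2$, and let $H$ be a proper subspace of $\F_q$. If $q>(pt2^t)^2$, then there is $x\in\F_q\setminus H$ such that $x+c_i\ne0$ and $\ell_q(x+c_i)=\epsilon_i$ for all $i$.
\end{lem}
\begin{IEEEproof}
Choose $\beta\in\F_q^*$ with $\Tr(\beta x)=0$ for all $x\in H$, and put $\omega=\exp(2\pi\sqrt{-1}/p)$. Then
\[
\sum_{x:\ \Tr(\beta x)=1}\ \prod_{i=1}^t\frac{1+(-1)^{\epsilon_i}\chi(x+c_i)}{2}
=\frac1{p2^t}\sum_{j\in\F_p}\ \sum_{I\subseteq\{1,\dots,t\}}\omega^{-j}(-1)^{\sum_{i\in I}\epsilon_i}\sum_{x\in\F_q}\chi\Big(\prod_{i\in I}(x+c_i)\Big)\omega^{j\Tr(\beta x)}.
\]
On the right, the terms with $I=\emptyset$ sum to $q/(p2^t)$. By \eqref{eq:weil}, the other terms contribute at most $t\sqrt q/2$ in absolute value. On the left, the points $x=-c_i$ contribute at most $t/2$. Every other $x$ contributes $1$ if it satisfies the $t$ conditions and $0$ otherwise. Hence there are at least $q/(p2^t)-t\sqrt q>0$ suitable elements.
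\end{IEEEproof}

Small good sets can be built one point at a time, as was done in \cite{JX17} for $q\equiv1\bmod4$.

\begin{lem}\label{lem:short}
If $n$ is admissible and $q>(p(n-2)2^{n-2})^2$, then $\F_q$ has a good subset of size $n-1$.
\end{lem}
\begin{IEEEproof}
By Lemma \ref{lem:weil}, we can successively choose distinct elements $a_1,\dots,a_{n-1}$ with any prescribed values of $\ell_q(a_i-a_j)$ for $i>j$. If $q\equiv1\bmod4$, we make all differences squares. If $q\equiv3\bmod4$, we make $a_i-a_j$ a non-square exactly when $i-j$ is congruent modulo $n-1$ to one of $1,\dots,n/2-1$. The requirements for $(i,j)$ and $(j,i)$ are equivalent since $-1$ is a non-square. Each sum in \eqref{eq:good} then has $n/2-1$ nonzero terms, and this number is odd.
\end{IEEEproof}

We now express \eqref{eq:good} through a linear operator. For a subspace $V$ of $\F_q$ and a function $f:V\to\Fb$, put
\[
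(A_Vf)(x)=\sum_{y\in V}\ell_q(x-y)f(y)\qquad(x\in V).
\]
Write $\bi_S$ for the indicator function of $S$ and $\bi$ for the constant function $1$. A set $S\subseteq V$ of odd size is good if and only if $A_V\bi_S$ equals $\ell_q(-1)$ on $S$.

Fix a primitive $p$th root of unity $\zeta\in\Fb$. As $|V|$ is odd, the characters $x\mapsto\zeta^{\lambda(x)}$, where $\lambda$ runs over the linear forms on $V$, are a basis of the space of functions $V\to\Fb$. Put $\alpha_q=\sum_{t\in\F_q}\ell_q(t)\zeta^{-\Tr(t)}\in\Fb$.

\begin{lem}\label{lem:spec}
The operators $A_V$ have the following properties.
\begin{itemize}
\item[{\rm(i)}] For $u\in\F_q^*$, the character $x\mapsto\zeta^{\Tr(ux)}$ is an eigenfunction of $A_{\F_q}$ with eigenvalue $\alpha_q+\ell_q(u)$. Moreover, $\alpha_q^2+\alpha_q=\ell_q(2)$.
\item[{\rm(ii)}] For every subspace $U$ of $\F_q$, there are a subspace $V$ of the same dimension and a non-degenerate bilinear pairing $\langle\cdot,\cdot\rangle:U\times V\to\F_p$ such that, for every nonzero $u\in U$, the character $x\mapsto\zeta^{\langle u,x\rangle}$ is an eigenfunction of $A_V$ with eigenvalue $\alpha_q+\ell_q(u)$.
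\item[{\rm(iii)}] If $\dim V\equiv m\bmod2$, then $A_V\bi=\ell_q(-1)\bi$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
For any subspace $V$ and any $s\in\F_q$, the substitution $t=x-y$ shows that $x\mapsto\zeta^{\Tr(sx)}$ is an eigenfunction of $A_V$ with eigenvalue
\[
\mu_V(s)=\sum_{t\in V}\ell_q(t)\zeta^{-\Tr(st)}.
\]

For (i), note that $\sum_{t\ne0}\zeta^{-\Tr(t)}=1$ in $\Fb$. Hence
\[
\mu_{\F_q}(u)=\sum_{t\ne0}\big(\ell_q(t)+\ell_q(u)\big)\zeta^{-\Tr(t)}=\alpha_q+\ell_q(u).
\]
Squaring the sum that defines $\alpha_q$ gives $\alpha_q^2=\mu_{\F_q}(2)=\alpha_q+\ell_q(2)$.

For (ii), we use the classical duality of subspace polynomials. For a subspace $H$, the polynomial $L_H(X)=\prod_{h\in H}(X+h)$ is an $\F_q$-linear combination of the monomials $X^{p^i}$ \cite[Theorem 3.52]{LN}. It therefore defines an $\F_p$-linear map on $\F_q$ with kernel $H$, and it commutes with $X^q-X$ under composition. Put $W=L_U(\F_q)$, so that $|W|=q/|U|$. The polynomial $L_W\circ L_U$ is monic of degree $q$ and vanishes on $\F_q$, so it equals $X^q-X$. Hence $L_U\circ L_W\circ L_U=(X^q-X)\circ L_U$, which gives $L_U\circ L_W=X^q-X$. Thus $L_W(\F_q)\subseteq U$. Comparing sizes, we see that $L_W$ induces an isomorphism $\F_q/W\to U$.

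Let $V=\{x\in\F_q:\ \Tr(wx)=0\mbox{ for all }w\in W\}$. The rule $\langle L_W(s),x\rangle=\Tr(sx)$ defines a non-degenerate pairing on $U\times V$. As $|W|$ is odd, we have $\sum_{w\in W}\zeta^{-\Tr(wt)}=\bi_V(t)$ for all $t\in\F_q$. Let $u=L_W(s)\ne0$. Then $s+w\ne0$ for all $w\in W$, and (i) gives
\[
\mu_V(s)=\sum_{w\in W}\mu_{\F_q}(s+w)=|W|\,\alpha_q+\ell_q\Big(\prod_{w\in W}(s+w)\Big)=\alpha_q+\ell_q(u).
\]

For (iii), we need the parity of the number of non-squares in $V$. If $m$ is even, then $-1$ is a square and the non-squares come in pairs $\pm x$. If $m$ is odd, then exactly half of the elements of $\F_p^*$ are non-squares in $\F_q$, so $V$ contains $(|V|-1)/2$ non-squares. The claim follows since $|V|\equiv q\bmod4$.
\end{IEEEproof}

The rest of this section concerns Boolean functions. Let $D\ge1$. We call $b:\F_p^D\to\F_2$ a {\it chain function} if it is a sum of functions each of which depends only on one coordinate or on two consecutive coordinates. Constant functions are chain functions. The weight $\wt(b)$ is the number of $z$ with $b(z)=1$. The {\it bias} of $b$ is the integer $\sum_z(-1)^{b(z)}=p^D-2\,\wt(b)$.

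Let $h$ be the even number among $(p-1)/2$ and $(p+1)/2$. Then $p-h$ is odd, $p-h\ge h-1$ and $h^3\ge p$. The next proof carries out Horner's rule in base $h$ with transfer matrices.

\begin{lem}\label{lem:horner}
Every odd integer $B$ with $|B|\le h^D$ is the bias of a chain function on $\F_p^D$.
\end{lem}
\begin{IEEEproof}
For an integer $x$, let $\Lambda(x)$ be the list consisting of $h$ copies of $x$ and $p-h$ copies of $1$. A signed sum of a list is a sum of all its entries, each taken with a sign $\pm$. Every odd $c$ with $|c|\le h-1$ is a signed sum of $p-h$ ones. Since $h$ is even, both $1$ and $hx+c$ are signed sums of $\Lambda(x)$.

Let $s\ge1$ and let $x'$ be odd with $|x'|\le h^s$. Let $x$ be the odd integer nearest to $x'/h$. Then $c=x'-hx$ is odd, so $|c|\le h-1$, and it follows that $|x|\le h^{s-1}$. Thus
\begin{equation}\label{eq:digit}
\mbox{both $x'$ and $1$ are signed sums of $\Lambda(x)$ for some odd $x$ with $|x|\le h^{s-1}$.}
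\end{equation}

Define the profile of a function $b:\F_p^s\to\F_2$ to be the list of the $p$ integers $\sum_{z_1,\dots,z_{s-1}}(-1)^{b(z_1,\dots,z_s)}$, indexed by $z_s\in\F_p$. We claim that for every odd $x$ with $|x|\le h^{s-1}$, some chain function on $\F_p^s$ has profile $\Lambda(x)$. For $s=1$ we have $x=\pm1$, and the claim is clear. If we pass from $b$ to $b+g(z_s,z_{s+1})$, then each entry of the new profile is a signed sum of the old profile. The function $g$ chooses the signs freely and separately for each entry. So the claim for $s+1$ follows from the claim for $s$ and from \eqref{eq:digit} with $s+1$ in place of $s$.

By \eqref{eq:digit} with $s=D$, the integer $B$ is a signed sum of the profile of some chain function on $\F_p^D$. Adding a suitable function of $z_D$ makes the bias equal to $B$.
\end{IEEEproof}

\begin{lem}\label{lem:weights}
Let $D\ge1$ and $N=p^D$. There is a positive integer $k\le1+5\log D$ such that every integer $w$ with $(k-1)N/2\le w\le(k+1)N/2$ equals $\wt(b_1)+\dots+\wt(b_k)$ for some chain functions $b_1,\dots,b_k$ on $\F_p^D$.
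\end{lem}
\begin{IEEEproof}
Put $B=kN-2w$. It suffices to find $k=k(D)\le1+5\log D$ such that every integer $B\equiv k\bmod2$ with $|B|\le p^D$ is a sum of $k$ biases of chain functions on $\F_p^D$. We use induction on $D$. If $D\le2$, then every function is a chain function and we take $k=1$.

Let $D\ge3$. Put $j=\lfloor D/3\rfloor$ and $k(D)=k(D-j)+1$. Since $j\ge D/5$, we have $k(D)\le2+5\log(4D/5)\le1+5\log D$. Given $B$, choose an integer $B'\equiv k(D-j)\bmod2$ with $|B'|\le p^{D-j}$ and $|B/p^j-B'|\le1$. By induction, $B'$ is a sum of $k(D-j)$ biases of chain functions on $\F_p^{D-j}$. Viewed as functions on $\F_p^D$, these have total bias $p^jB'$. The remainder $B-p^jB'$ is odd and has absolute value at most $p^j\le h^{3j}\le h^D$. By Lemma \ref{lem:horner}, it is the bias of one more chain function.
\end{IEEEproof}

\section{MDS self-dual codes}

\subsection{MDS self-dual codes over $\F_q$ from a small field}
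In this subsection, $r=p^d$, $M=p^a$ and $N=p^D$ are powers of $p$ with $d,D\ge1$ and
\begin{equation}\label{eq:hyp}
d\equiv m\bmod2,\qquad a+D\equiv0\bmod2,\qquad rMN\le q,\qquad 4prM\le m.
\end{equation}
We do not assume that $\F_r$ is a subfield of $\F_q$. For $t=prM$, the last condition in \eqref{eq:hyp} gives
\begin{equation}\label{eq:room}
pt2^t\le t^22^t\le4^t\le2^{m/2}<\sqrt q.
\end{equation}
So Lemma \ref{lem:weil} applies in $\F_q$ to any list of at most $prM$ conditions.

Since $d\equiv m\bmod2$, the functions $\ell_r$ and $\ell_q$ agree on $\F_p$. In particular, $\ell_r(-1)=\ell_q(-1)$ and $\ell_r(2)=\ell_q(2)$. Lemma \ref{lem:spec}(i), applied to both fields, shows that $\gamma=\alpha_r+\alpha_q$ satisfies $\gamma^2+\gamma=0$. Hence $\gamma\in\F_2$.

Put $E=\F_r\times\F_p^a\times\F_p^D$. Let $P$ be the set of all $(\xi,\eta,u)\in E$ such that $\xi\ne0$ and $u$ vanishes outside one coordinate or two consecutive coordinates. Note that $P$ is closed under multiplication by $\F_p^*$.

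\begin{lem}\label{lem:embed}
There is an injective $\F_p$-linear map $\iota:E\to\F_q$ such that
\begin{equation}\label{eq:pattern}
\ell_q(\iota(\xi,\eta,u))=\ell_r(\xi)+\gamma\qquad\mbox{for all }(\xi,\eta,u)\in P.
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $e_1,e_2,\dots$ be the basis of $E$ that lists a basis of $\F_r$, then a basis of $\F_p^a$, and then the standard basis of $\F_p^D$ in its natural order. Let $E_i$ be the span of $e_1,\dots,e_i$, with $E_0=\{0\}$. Suppose that $\iota$ has been defined on $E_{i-1}$, is injective there, and satisfies \eqref{eq:pattern} on $P\cap E_{i-1}$.

Consider the vectors $v\in E_{i-1}$ with $e_i+v\in P$. If $e_i$ is the $j$th standard basis vector of $\F_p^D$ with $j\ge2$, then the $\F_p^D$-component of $v$ vanishes outside coordinate $j-1$. In all other cases that component is zero. So there are at most $prM$ such vectors $v$, and their images $\iota(v)$ are distinct. Moreover, $\iota(E_{i-1})$ is a proper subspace of $\F_q$ because $|E|\le q$.

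By Lemma \ref{lem:weil} and \eqref{eq:room}, we can choose $\iota(e_i)\notin\iota(E_{i-1})$ so that \eqref{eq:pattern} holds at all these vectors $e_i+v$. The extended map is injective. Every vector of $P\cap(E_i\setminus E_{i-1})$ has the form $c(e_i+v)$ with $c\in\F_p^*$ and $v$ as above. Multiplication by $c$ adds $\ell_q(c)=\ell_r(c)$ to both sides of \eqref{eq:pattern}. Hence \eqref{eq:pattern} holds on $P\cap E_i$, and the result follows by induction.
\end{IEEEproof}

\begin{thm}\label{thm:lift}
Assume \eqref{eq:hyp}. For each $y\in\F_p^a$, let $T_{y,0}$ and $T_{y,1}$ be good subsets of $\F_r$, and let $b_y$ be a chain function on $\F_p^D$. Then there is a $q$-ary self-dual extended GRS code of length
\begin{equation}\label{eq:length}
1+\sum_{y\in\F_p^a}\Big((N-\wt(b_y))\,|T_{y,0}|+\wt(b_y)\,|T_{y,1}|\Big).
\end{equation}
\end{thm}
\begin{IEEEproof}
Let $\iota$ be as in Lemma \ref{lem:embed}. Apply Lemma \ref{lem:spec}(ii) to $U=\iota(E)$ to obtain a subspace $V\subseteq\F_q$ and a pairing. As the pairing is non-degenerate, there are linear coordinates $(x,y,z)\in\F_r\times\F_p^a\times\F_p^D$ on $V$ such that
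\[
\langle\iota(\xi,\eta,u),(x,y,z)\rangle=\Tr(\xi x)+\eta\cdot y+u\cdot z.
\]
Write $A'$ for the operator $A_{\F_r}$ of the field $\F_r$, which is defined through $\ell_r$. Let $(\xi,\eta,u)\in P$. By \eqref{eq:pattern}, the character $\zeta^{\Tr(\xi x)}\zeta^{\eta\cdot y}\zeta^{u\cdot z}$ is an eigenfunction of $A_V$ with eigenvalue
\[
\alpha_q+\ell_r(\xi)+\gamma=\alpha_r+\ell_r(\xi).
\]
By Lemma \ref{lem:spec}(i), this is also the eigenvalue of $A'$ on $\zeta^{\Tr(\xi x)}$.

Now let $\varphi:\F_r\to\F_2$ have even weight, let $f:\F_p^a\to\F_2$ be arbitrary, and let $b$ be a chain function on $\F_p^D$. Since $\sum_x\varphi(x)=0$, the expansion of $\varphi$ in characters involves only $\xi\ne0$. The expansion of $b$ involves only vectors $u$ that vanish outside one coordinate or two consecutive coordinates. Hence $\varphi(x)f(y)b(z)$ is a linear combination of characters indexed by $P$, and by linearity
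\begin{equation}\label{eq:key}
A_V\big(\varphi(x)f(y)b(z)\big)=(A'\varphi)(x)\,f(y)\,b(z).
\end{equation}
Furthermore, $\dim V=d+a+D\equiv m\bmod2$. By Lemma \ref{lem:spec}(iii), both $A_V\bi$ and $A'\bi$ are equal to the constant $\ell_q(-1)=\ell_r(-1)$.

Consider the set
\[
S=\{(x,y,z)\in V:\ x\in T_{y,\,b_y(z)}\}.
\]
Its size is a sum of $MN$ odd numbers, so it is odd, and $|S|+1$ is the number \eqref{eq:length}. For $y'\in\F_p^a$, put $\varphi_{y'}=\bi+\bi_{T_{y',0}}$ and $\varphi'_{y'}=\bi_{T_{y',0}}+\bi_{T_{y',1}}$. These functions on $\F_r$ have even weight, and
\[
\bi_S(x,y,z)=1+\sum_{y'\in\F_p^a}\bi_{\{y'\}}(y)\big(\varphi_{y'}(x)+\varphi'_{y'}(x)b_{y'}(z)\big).
\]
Applying \eqref{eq:key} to each term of the sum, we get
\[
(A_V\bi_S)(x,y,z)=(A'\bi)(x)+(A'\varphi_y)(x)+b_y(z)(A'\varphi'_y)(x)=(A'\bi_T)(x),\qquad\mbox{where }T=T_{y,\,b_y(z)}.
\]
If $(x,y,z)\in S$, then $x\in T$. Since $T$ is good in $\F_r$, the last expression equals $\ell_r(-1)=\ell_q(-1)$. Thus $S$ is good in $\F_q$, and Lemma \ref{lem:crit} gives the code.
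\end{IEEEproof}

\subsection{MDS self-dual codes over $\F_q$ of prescribed length}
We first obtain the lengths that are comparable to $rMN$.

\begin{lem}\label{lem:range}
Assume \eqref{eq:hyp}. Put $Q=rMN$ and $\delta=(r\log m)/M$, and suppose that $r\ge2^{18}p^2$ and $\delta\le1/2$. Then every admissible $n$ with
\[
4Q/r\le n\le(1-\delta)Q
\]
is the length of a $q$-ary self-dual extended GRS code.
\end{lem}
\begin{IEEEproof}
Let $\nu=2$ if $q\equiv1\bmod4$ and $\nu=4$ if $q\equiv3\bmod4$. Since $r\equiv q\bmod4$, the admissible lengths for both fields are the multiples of $\nu$. We have $r>(p\cdot6\cdot2^6)^2$, so Lemma \ref{lem:short} gives good sets $R_0,R_1\subseteq\F_r$ of sizes $\nu-1$ and $2\nu-1$. The set $R_2=\F_r$ is also good. Its size is $r=\nu-1+\nu\rho$ for a positive integer $\rho\le r/2$.

Let $k$ be given by Lemma \ref{lem:weights}. As $D\le m$ and $\log m\ge1$, we have
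\begin{equation}\label{eq:loss}
k+\rho\le1+5\log m+r/2\le r\log m=\delta M\le M/2.
\end{equation}
We apply Theorem \ref{thm:lift} with $T_{y,0}=R_0$ for all $y$ and with the following further choices.
\begin{itemize}
\item For $k$ values of $y$, take $T_{y,1}=R_1$ and chain functions $b_y$ of total weight $w$. By Lemma \ref{lem:weights}, $w$ can be any of $w_0,w_0+1,\dots,w_0+N-1$, where $w_0=\lceil(k-1)N/2\rceil\le kN/2$.
\item For $j_1$ other values of $y$, where $0\le j_1<\rho$, take $T_{y,1}=R_1$ and $b_y=1$.
\item For $j_2$ other values of $y$, where $0\le j_2\le M-k-\rho$, take $T_{y,1}=R_2$ and $b_y=1$.
\item For the remaining values of $y$, take $T_{y,1}=R_0$ and $b_y=0$.
\end{itemize}
The resulting length is
\[
1+(\nu-1)MN+\nu\,(w+Nj_1+N\rho j_2).
\]
Since $MN$ is an odd square, we have $MN\equiv1\bmod4$, so $\nu$ divides $1+(\nu-1)MN$. The sum $w+Nj_1+N\rho j_2$ takes every integer value from $w_0$ to $w_0+N\rho(M-k-\rho)$. We therefore obtain all multiples of $\nu$ in an interval. By \eqref{eq:loss}, we have $2k<M$, so the lower end of this interval is
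\[
1+(\nu-1)MN+\nu w_0\le1+3MN+2kN\le4MN=4Q/r.
\]
Again by \eqref{eq:loss}, the upper end is at least
\[
(\nu-1)MN+\nu\rho N(M-k-\rho)\ge rN(M-k-\rho)\ge(1-\delta)Q.
\]
This proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Put $\varepsilon=2^{39}p^{10}(\log m)/m$. We may assume that $\varepsilon<1$, since otherwise there is nothing to prove. Let $r=p^d$ be the smallest power of $p$ with $d\equiv m\bmod2$ and $r\ge2^{18}p^2$. Then $r<2^{18}p^4$. As $\log m>1/2$, it follows that $4p^2r^2<2^{38}p^{10}<m$. Let $M=p^a$ be the largest power of $p$ with $4prM\le m$. Then $M>m/(4p^2r)$, and so
\[
\delta=\frac{r\log m}{M}<\frac{4p^2r^2\log m}{m}<\frac\varepsilon2<\frac12.
\]

Let $n\le(1-\varepsilon)q$ be admissible. If $n\le prM$, then the code exists by Lemmas \ref{lem:short} and \ref{lem:crit} together with \eqref{eq:room}, which uses only $4prM\le m$.

Suppose that $n>prM$. Let $Q$ be the smallest of the numbers $q,q/p^2,q/p^4,\dots$ with $n\le(1-\delta)Q$. It exists because $n\le(1-\delta)q$. Since $Q\ge n>prM$, we can write $Q=rMN$ with $N=p^D$ and $D\ge1$. As $q/Q$ is an even power of $p$ and $d\equiv m\bmod2$, the number $a+D$ is even. So \eqref{eq:hyp} holds. By the minimality of $Q$,
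\[
n>\frac{(1-\delta)Q}{p^2}\ge\frac{Q}{2p^2}\ge\frac{4Q}{r}.
\]
Lemma \ref{lem:range} now gives a self-dual extended GRS code of length $n$.
\end{IEEEproof}

\begin{rmk}\label{rmk:end}{\rm
\begin{itemize}
\item[(i)] The proof constructs the code in deterministic time polynomial in $q$. Each use of Lemma \ref{lem:weil} is a search through the field. The subspace $V$ and its coordinates are found by linear algebra, and the chain functions come from the recursions in Lemmas \ref{lem:horner} and \ref{lem:weights}.
\item[(ii)] GRS codes cannot reach all admissible lengths up to $q+1$. Let $S\ne\F_q$ be the evaluation set of a self-dual GRS or extended GRS code. By \cite{ZF20}, the value $\chi\big(\prod_{b\in S\setminus\{a\}}(a-b)\big)$ is the same for all $a\in S$. Put $f(X)=\prod_{b\notin S}(X-b)$. Since $\prod_{b\in\F_q\setminus\{a\}}(a-b)=-1$, the function $\chi(f(x))$ is constant on $S$, and it vanishes elsewhere. Weil's bound gives $|S|\le(q-|S|-1)\sqrt q$, that is, $|S|\le q-\sqrt q$. Hence, for these codes and fixed $p$, the smallest possible deficit in Theorem \ref{thm:main} has order between $\sqrt q$ and $q\log\log q/\log q$.
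\end{itemize}
}\end{rmk}

\end{document}
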